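\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{question}[theorem]{Question}

\newcommand{\step}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip\noindent}
\newcommand{\Ex}{\mathbb{E}}

\title{Perfect graphs:\\ no relaxation makes the sandwich problem easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a trigraph, each pair of vertices is obligatory, optional or forbidden. A
realization consists of the obligatory pairs and some of the optional ones. We
prove that for \emph{every} graph $H$ it is NP-hard to distinguish trigraphs
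that have a perfect realization from trigraphs all of whose realizations contain
$H$ as an induced subgraph. The perfect realization can be taken to be a
comparability graph. Hence every hereditary class that contains the
comparability graphs, other than the class of all graphs, has an NP-hard
sandwich problem. The proof uses the Ramsey theorem for metric spaces. It is a
reduction from the problem of finding large stable sets in 3-colourable graphs,
which a recent preprint shows to be NP-hard.
\end{abstract}

\section*{Introduction}

Suppose that tasks must be scheduled and that some pairs of tasks are in
conflict. If the conflict graph is perfect, an optimal schedule can be computed
in polynomial time. Suppose now that our information is incomplete: some
conflicts are certain, some are excluded, and the others are undecided. Can the
undecided pairs be filled in so that the graph is perfect? This is the
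\emph{sandwich problem} for perfect graphs.

One may be ready to accept much less. Given the promise that a perfect
completion exists, we could ask for a completion without long odd holes, or for
one in which the chromatic number of each induced subgraph is bounded by some
function of its clique number. The weakest request of this kind is to avoid one
fixed induced subgraph, as large and complicated as we like. We show that even
this request cannot be met efficiently.

\subsection*{Perfect graphs and trigraphs}

Perfect graphs can be coloured~\cite{gls} and recognized~\cite{cclsv} in
polynomial time, and they are exactly the Berge graphs~\cite{crst}. Trotignon's
thesis~\cite{trotignon} gives recognition algorithms for several classes related
to even pairs. Its last section asks what becomes of recognition for
\emph{trigraphs}, in which some pairs are undecided. There are two such
questions. Whether \emph{all} completions are Berge can be decided in polynomial
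time~\cite{cfs}. The complexity of deciding whether \emph{some} completion is
Berge goes back to Golumbic, Kaplan and Shamir~\cite{gks} and is listed as open
in~\cite{ccfs,bg}. We treat this second question for all superclasses at once.

\begin{main}
Let $H$ be any graph. It is NP-hard to distinguish the trigraphs that have a
realization which is a comparability graph from the trigraphs all of whose
realizations contain $H$ as an induced subgraph.
\end{main}

Thus, unless $\mathrm P=\mathrm{NP}$, the only hereditary class that contains the
perfect graphs and has a polynomial sandwich problem is the class of all graphs.

What we prove is a reduction, Theorem~\ref{t:reduction}. The NP-hardness of its
source problem is taken from a recent preprint~\cite{openai}. A variant that
allows the deletion of a small fraction of the vertices,
Corollary~\ref{c:robust}, relies on refereed results only.

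\begin{description}
\item[Section 1: Basic notions.] We fix the terminology and state the results
that we use.
\item[Section 2: Sandwich problems.] We review earlier work. We also show that
the basic Berge graphs do admit a tractable relaxation.
\item[Section 3: A Ramsey lemma.] We build a metric space in which, when $H$ is
avoided, the absence of long edges propagates down to short edges.
\item[Section 4: Trigraphs that force a graph.] We give the reduction and its
consequences.
\item[Section 5: Open questions.]
\end{description}

\section{Basic notions}

\subsection{Graphs and trigraphs}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A graph $G$
\emph{contains} $H$ if an induced subgraph of $G$ is isomorphic to $H$. Otherwise
$G$ is \emph{$H$-free}. A class is \emph{hereditary} if it is closed under taking
induced subgraphs. The largest size of a stable set of $G$ is $\alpha(G)$. The
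\emph{comparability graph} of a partial order joins the comparable pairs.
Comparability graphs are perfect.

A \emph{trigraph} is a finite vertex set together with a partition of its pairs
into \emph{obligatory}, \emph{optional} and \emph{forbidden} pairs. A
\emph{realization} is a graph on the same vertices in which every obligatory pair
is an edge and no forbidden pair is an edge. The \emph{complement} of a trigraph
is obtained by exchanging obligatory and forbidden pairs. Its realizations are
the complements of the original ones.

\subsection{Two Ramsey theorems}

\begin{theorem}[Product Ramsey theorem, see \cite{grs}]\label{t:product}
For all positive integers $t,h,c$ there is an integer $N$ with the following
property. For every colouring of $\binom{[N]}{2}^{t}$ with $c$ colours, there are
sets $I_1,\dots,I_t\subseteq[N]$ of size $h$ such that
$\binom{I_1}{2}\times\dots\times\binom{I_t}{2}$ is monochromatic.
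\end{theorem}

An \emph{ordered metric space} is a finite metric space with a linear order on
its points. A \emph{copy} of one such space in another is the image of a map that
preserves distances and order.

\begin{theorem}[Ne\v set\v ril \cite{nesetril}]\label{t:metric}
For all ordered metric spaces $A,B$ and every positive integer $c$ there is an
ordered metric space $C$ with the following property. For every colouring of the
copies of $A$ in $C$ with $c$ colours, there is a copy of $B$ in $C$ in which all
copies of $A$ have the same colour.
\end{theorem}

We only need the case where $A$ has two points.

\subsection{Weak regularity}

Let $\Omega$ be a nonempty finite set and $\mathcal P$ a partition of $\Omega$.
For $f:\Omega^r\to[0,1]$, let $f^{\mathcal P}$ be the function that on each box
$P_1\times\dots\times P_r$, with $P_j\in\mathcal P$, equals the mean of $f$ over
that box. We include the short proof of the following well-known lemma.

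\begin{lemma}[Frieze and Kannan \cite{fk}]\label{l:reg}
For all positive integers $r,m$ and every $\varepsilon>0$ there is an integer
$K(r,m,\varepsilon)$ with the following property. For every family of at most $m$
functions $\Omega^r\to[0,1]$, there is a partition $\mathcal P$ of $\Omega$ into
at most $K(r,m,\varepsilon)$ classes such that
\[
\Bigl|\Ex_{z\in\Omega^r}\bigl[(f-f^{\mathcal P})(z)\,
g_1(z_1)\cdots g_r(z_r)\bigr]\Bigr|\le\varepsilon
\]
for every $f$ in the family and all $g_1,\dots,g_r:\Omega\to[0,1]$. Here $z$ is
uniformly distributed.
\end{lemma}

\begin{proof}
Start with $\mathcal P=\{\Omega\}$. Suppose that the inequality fails for some
$f$. The expectation is linear in each $g_j$, so it also fails for the indicator
functions of some sets $S_1,\dots,S_r$. Refine $\mathcal P$ by these sets to get
$\mathcal P'$, which has at most $2^r|\mathcal P|$ classes. The offending
expectation is unchanged when $f-f^{\mathcal P}$ is replaced by
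$f^{\mathcal P'}-f^{\mathcal P}$. By orthogonality and the Cauchy--Schwarz
inequality,
\[
\Ex\bigl[(f^{\mathcal P'})^2\bigr]-\Ex\bigl[(f^{\mathcal P})^2\bigr]
=\Ex\bigl[(f^{\mathcal P'}-f^{\mathcal P})^2\bigr]>\varepsilon^2 .
\]
For each member of the family, $\Ex[(f^{\mathcal P})^2]$ lies in $[0,1]$ and does
not decrease under refinement. So the process stops after at most
$m/\varepsilon^2$ steps.
\end{proof}

\subsection{Two hard problems}

\begin{theorem}[OpenAI \cite{openai}]\label{t:three}
For every fixed $\delta$ with $0<\delta<1/3$, it is NP-hard to distinguish
3-colourable graphs from graphs $\Gamma$ with
$\alpha(\Gamma)<\delta|V(\Gamma)|$.
\end{theorem}

The next statement is older. It combines the 2-to-2 games theorem with a
reduction of Dinur, Mossel and Regev.

\begin{theorem}[Khot, Minzer and Safra \cite{kms}, with \cite{dmr}]\label{t:four}
For every sufficiently small fixed $\delta>0$, it is NP-hard to distinguish
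graphs $\Gamma$ that have a 4-colourable induced subgraph on at least
$(1-\delta)|V(\Gamma)|$ vertices from graphs $\Gamma$ with
$\alpha(\Gamma)\le\delta|V(\Gamma)|$.
\end{theorem}

\section{Sandwich problems}

\subsection{State of the art}

\begin{problem}[Sandwich problem for a class $\mathcal C$]\mbox{}
\begin{description}
\item[\normalfont\textsc{Instance:}] A trigraph $T$.
\item[\normalfont\textsc{Question:}] Does $T$ have a realization in $\mathcal C$?
\end{description}
\end{problem}

Golumbic, Kaplan and Shamir~\cite{gks} showed that this problem is polynomial for
split graphs and cographs, and NP-complete for comparability graphs and
permutation graphs. Hardness for a class does not in general pass to a larger
class, so superclasses of the perfect graphs have been studied one at a time.
Dantas, de Figueiredo, da Silva and Teixeira~\cite{dfst} proved hardness for
$C_5$-free graphs. Cameron, Chaniotis, de Figueiredo and Spirkl~\cite{ccfs}
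proved it for graphs without odd holes. They list the cases of perfect graphs and
of pyramid-free graphs as open.

The work closest to ours is that of Bodirsky and Guzm\'an-Pro~\cite{bg}, who view
sandwich problems as constraint satisfaction problems. They classify the sandwich
problem for $K_k$-free perfect graphs. They also derive hardness for further
classes from conjectures on promise problems together with the
Gy\'arf\'as--Sumner conjecture. The use of promise problems to prove hardness of
sandwich problems thus appears in their paper. The difficulty in our setting is
that $H$ is arbitrary: an $H$-free graph may have large cliques, and its
chromatic number need not be bounded in terms of its clique number.

\subsection{The basic graphs}

The \emph{basic} graphs of the decomposition theorem for Berge graphs~\cite{crst}
are the bipartite graphs, their line graphs, the complements of these two kinds,
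and the double split graphs. We use two facts about them. Bipartite graphs and
their line graphs contain no \emph{diamond} ($K_4$ minus an edge). The vertices
of a double split graph can be partitioned into a set $A$ inducing a matching and
a set $B$ inducing the complement of a matching.

The next algorithm shows that the main theorem does not hold with basic graphs in
place of comparability graphs, unless $\mathrm P=\mathrm{NP}$. Its first step is
the known algorithm for diamond-free sandwiches~\cite{dfst}. Let $H_0$ be the
disjoint union of a diamond and five copies of $K_5$.

\begin{algorithm}\label{a:basic}\mbox{}
\begin{description}
\item[\normalfont\textsc{Input:}] A trigraph $T$, with vertex set $W$, that has a
basic realization.
\item[\normalfont\textsc{Output:}] An $H_0$-free realization of $T$.
\item[\normalfont\textsc{Computation:}]\mbox{}
\begin{enumerate}
\item Start with the obligatory edges. While there is an induced diamond, add its
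missing edge. If no forbidden pair was added, return the graph obtained.
\item Do the same for the complement of $T$. In case of success, return the
complement of the graph obtained.
\item Find $z\in[0,1]^W$ whose sum is at most $2$ on every 5-set with all pairs
obligatory, and at least $3$ on every 5-set with all pairs forbidden. Put
$B'=\{v:z_v<1/2\}$. Return the graph formed by the obligatory pairs and the
optional pairs inside $B'$.
\end{enumerate}
\item[\normalfont\textsc{Complexity:}] Polynomial.
\end{description}
\end{algorithm}

\begin{proof}
By induction, each edge added in step~1 belongs to every diamond-free
realization. So step~1 succeeds if such a realization exists, and step~2 is
symmetric. Their outputs are $H_0$-free, because $H_0$ contains a diamond and the
complement of a diamond.

If both steps fail, then $T$ has a double split realization, with parts $A$ and
$B$. The indicator vector of $A$ satisfies the linear program of step~3, so $z$
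exists. In the returned graph, every clique of size 5 meets $B'$, and $B'$
contains no stable set of size 5. Hence this graph does not contain the disjoint
union of five copies of $K_5$.
\end{proof}

\section{A Ramsey lemma}\label{s:ramsey}

Fix a graph $H$ with vertex set $[h]$ and edge set $E$, where $t=|E|\ge1$. Fix
also an integer $q\ge2$.

Let $B$ be the following ordered metric space. It is the union of $q$ blocks
$B_0,\dots,B_{q-1}$, placed one after another in the order. Each block has $h$
points, numbered $1,\dots,h$ in increasing order.
\begin{itemize}
\item Two distinct points of $B_0$ are at distance $1$.
\item For $1\le r\le q-1$, distinct points $a$ and $b$ of $B_r$ are at distance
$r$ if $ab\in E$, and at distance $r+1$ otherwise.
\item Points in different blocks are at distance $q$.
\end{itemize}
The triangle inequality holds within a block because $r+1\le2r$. Any other
triangle has two sides equal to $q$ and a third side at most $q$.

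Put $X_0=B$. For $r=1,\dots,q$, let $X_r$ be the space that
Theorem~\ref{t:metric} gives for two points at distance $r$, the space $X_{r-1}$,
and $2^{2^t}$ colours. Put $X=X_q$, and write $d$ for its distance. By passing
successively to copies of $X_{q-1},\dots,X_0$, we obtain:
\begin{quote}
$(*)$\quad If the pairs of $X$ are coloured with $2^{2^t}$ colours, then in some
copy of $B$ the colour of a pair depends only on its distance.
\end{quote}
Put $M=|X|$. Let $N$ be given by Theorem~\ref{t:product} for $t$, $h$ and
$2^{M^22^t}$ colours.

We consider sequences $\bigl((i^1,x_1),\dots,(i^h,x_h)\bigr)$ of points of
$[N]^E\times X$. Such a sequence is
\begin{itemize}
\item \emph{free} if, for all $a\ne b$, we have $x_a\ne x_b$ and
$i^a_e\ne i^b_e$ for every $e\in E$;
\item \emph{tied} if, for all $a\neq b$, we have $d(x_a,x_b)=1$, and
$i^a_e=i^b_e$ holds exactly when $e=ab$.
\end{itemize}
No sequence is both free and tied, since $E\ne\emptyset$.

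\begin{lemma}\label{l:ramsey}
Let $F$ be a graph with vertex set $[N]^E\times X$ in which $(i,x)$ and $(j,y)$
are non-adjacent whenever $d(x,y)\ge q$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a free sequence whose $a$-th and $b$-th points are adjacent
exactly when $ab\in E$.
\item[(b)] There is a tied sequence whose $a$-th and $b$-th points are
non-adjacent whenever $ab\notin E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $i,j\in[N]^E$ are \emph{apart} if they differ in every coordinate. In
that case define $s(i,j)\in\{+,-\}^E$ by letting its coordinate $e$ be $+$ if
$i_e<j_e$ and $-$ otherwise.

A family $p\in\binom{[N]}{2}^E$ and a vector $s\in\{+,-\}^E$ determine a unique
$(i,j)$ with $s(i,j)=s$ and $\{i_e,j_e\}=p_e$ for all $e$. Colour $p$ by the set
of triples $(x,y,s)$ for which the corresponding points $(i,x)$ and $(j,y)$ are
adjacent. Theorem~\ref{t:product} gives $h$-sets $I_e\subseteq[N]$, for $e\in E$,
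with the following property. If $i,j\in I=\prod_eI_e$ are apart, then the
adjacency of $(i,x)$ and $(j,y)$ depends only on $x$, $y$ and $s(i,j)$.

For $x<y$ in $X$, let $S(x,y)\subseteq\{+,-\}^E$ be the set of sign vectors that
give adjacency. By $(*)$, there are a copy of $B$, which we identify with $B$,
and sets $S_1,\dots,S_q$ such that $S(x,y)=S_{d(x,y)}$ for all $x<y$ in $B$. The
hypothesis on $F$ gives $S_q=\emptyset$.

\medskip\noindent\textbf{Case 1:} $S_1\ne\emptyset$.
Take $s\in S_1$. There is $r\le q-1$ with $s\in S_r$ and $s\notin S_{r+1}$. Let
$x_1<\dots<x_h$ be the points of $B_r$. For each $e$, let $i^1_e,\dots,i^h_e$
list $I_e$ in increasing order if $s_e=+$, and in decreasing order otherwise. The
resulting sequence is free, and $s(i^a,i^b)=s$ for all $a<b$. So $(i^a,x_a)$ and
$(i^b,x_b)$ are adjacent exactly when $d(x_a,x_b)=r$, that is, when $ab\in E$.
This is outcome~(a).

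\medskip\noindent\textbf{Case 2:} $S_1=\emptyset$.
Let $x_1<\dots<x_h$ be the points of $B_0$. For each $e$, choose
$i^1_e,\dots,i^h_e\in I_e$ so that the two ends of $e$ receive the same value and
there is no other coincidence. The resulting sequence is tied. If $a\ne b$ and
$ab\notin E$, then $i^a$ and $i^b$ are apart. Since $S_1=\emptyset$, the points
$(i^a,x_a)$ and $(i^b,x_b)$ are non-adjacent. This is outcome~(b).
\end{proof}

Outcome (b) supplies the non-edges of $H$. In the next section we obtain the
edges as well, by turning each coincidence $i^a_e=i^b_e$ into an obligatory pair.

\section{Trigraphs that force a graph}

\subsection{The construction}

Let $H$ be as in Section~\ref{s:ramsey}, let $k\ge2$, and put $q=k^t$. Take $X$,
$M$ and $N$ as defined there. They depend only on $H$ and $k$.

For a graph $\Gamma$ with nonempty vertex set $V$, put $U=V^E$. The trigraph
$T(\Gamma)$ has vertex set $U\times X$. The pair formed by $(u,x)$ and $(v,y)$ is
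\begin{itemize}
\item \emph{obligatory} if $d(x,y)\le1$ and $u_ev_e\in E(\Gamma)$ for some
$e\in E$;
\item \emph{forbidden} if $d(x,y)\ge q$;
\item \emph{optional} otherwise.
\end{itemize}
It has $M|V|^t$ vertices and, for fixed $H$ and $k$, is computable in polynomial
time.

\begin{theorem}\label{t:reduction}
There is $\delta>0$, depending only on $H$ and $k$, such that the following hold
for every graph $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $k$-colourable, then some realization of $T(\Gamma)$ is
a comparability graph with clique number at most $q$.
\item[(b)] If $\alpha(\Gamma)\le\delta|V|$, then every realization $G$ of
$T(\Gamma)$ contains $H$. Moreover, $G\setminus Z$ contains $H$ for every set $Z$
of at most $\delta|V(G)|$ vertices.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{t:reduction}}

The partial order in the proof of (a) is modelled on one that Fox~\cite{fox}
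built from expanders for a different purpose.

\begin{proof}[Proof of (a)]
Take a $k$-colouring $\varphi$ of $\Gamma$. Number the elements of $[k]^E$ from
$1$ to $q$, and for $u\in U$ let $c(u)$ be the number of $(\varphi(u_e))_{e\in E}$.
Define
\[
(u,x)\prec(v,y)\iff c(v)-c(u)\ge\max\{1,d(x,y)\}.
\]
This relation is irreflexive. It is transitive because $\max\{1,d\}$ satisfies
the triangle inequality. Its chains have at most $q$ elements.

For an obligatory pair we have $c(u)\ne c(v)$ and $d(x,y)\le1$, so the pair is
comparable. For a forbidden pair we have $|c(u)-c(v)|\le q-1<d(x,y)$, so the pair
is incomparable. Hence the comparability graph of $\prec$ is a realization.
\end{proof}

\begin{proof}[Proof of (b)]
With the notation of Lemma~\ref{l:reg}, define successively
\begin{gather*}
\gamma=(N^tM)^{-h},\qquad
\eta=\frac{\gamma}{8h^2},\qquad
\varepsilon=\frac{\gamma\,\eta^{h^2}}{4h^2},\qquad
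K=K(2,M^2,\varepsilon),\\
\varepsilon'=\frac{\gamma}{4hK^h},\qquad
K'=K(t,K,\varepsilon'),\qquad
\delta=\frac{\varepsilon}{K'M}.
\end{gather*}
Note that $\varepsilon\le\eta\le1/2$.

Let $\alpha(\Gamma)\le\delta|V|$, let $G$ be a realization of $T(\Gamma)$, and
let $|Z|\le\delta|V(G)|$. Suppose for a contradiction that $G\setminus Z$ is
$H$-free. For fixed $x\in X$ and uniform $u\in U$ we have
\begin{equation}\tag{$\dagger$}
\Pr[(u,x)\in Z]\le\delta M\le\varepsilon .
\end{equation}

For distinct $x,y\in X$, let $f_{xy}(u,v)$ be $1$ if $(u,x)$ and $(v,y)$ are
adjacent in $G$, and $0$ otherwise. Apply Lemma~\ref{l:reg} to these functions,
with $\Omega=U$, $r=2$ and accuracy $\varepsilon$. We obtain a partition
$\mathcal P$ of $U$ into at most $K$ classes. Put $w_{xy}=f_{xy}^{\mathcal P}$.

For $x\ne y$, call the pair $(u,x),(v,y)$ \emph{heavy} if $w_{xy}(u,v)>\eta$, and
\emph{light} otherwise. This is symmetric in the two points. It depends only on
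$x$, $y$ and the classes of $u$ and $v$. Forbidden pairs are light, since
$f_{xy}=0$ when $d(x,y)\ge q$.

\step{1}{Let $x_1,\dots,x_h\in X$ be distinct, and let $u^1,\dots,u^h\in U$ be
independent and uniform. Consider the event that, for all $a\neq b$, the pair
$(u^a,x_a),(u^b,x_b)$ is heavy exactly when $ab\in E$. Its probability is at most
$\gamma/4$.}
Consider the following product over the pairs $a<b$:
\[
\Phi=\prod_{ab\in E}f_{x_ax_b}(u^a,u^b)
\prod_{ab\notin E}\bigl(1-f_{x_ax_b}(u^a,u^b)\bigr).
\]
If $\Phi=1$, then the $h$ points induce $H$, so one of them is in $Z$. By
$(\dagger)$, $\Ex\Phi\le h\varepsilon$.

Let $\Phi'$ be the same product with $w$ in place of $f$. Replace the factors one
at a time. When the factor of $ab$ is replaced, fix all $u^c$ with
$c\notin\{a,b\}$. The product of the other factors then has the form
$g_1(u^a)g_2(u^b)$, where $g_1$ and $g_2$ take values in $[0,1]$. So each
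replacement changes the expectation by at most $\varepsilon$, and
\[
\Ex\Phi'\le h\varepsilon+\tbinom h2\varepsilon\le h^2\varepsilon .
\]
On the event in question, every factor of $\Phi'$ is at least $\eta$, so
$\Phi'\ge\eta^{h^2}$. The probability of the event is therefore at most
$h^2\varepsilon/\eta^{h^2}=\gamma/4$. This proves~(1).

\medskip
We now define a second random sequence. Choose independent uniform elements of
$V$: one element $z_e$ for each $e\in E$, and one element $z_{a,e}$ for each
$e\in E$ and each $a\in[h]$ that is not an end of $e$. For a permutation $\rho$
of $V$ and $a\in[h]$, define $u^{a,\rho}\in U$ by
\[
u^{a,\rho}_e=
\begin{cases}
z_e&\text{if $a$ is the smaller end of $e$,}\\
\rho(z_e)&\text{if $a$ is the larger end of $e$,}\\
z_{a,e}&\text{if $a$ is not an end of $e$.}
\end{cases}
\]
Each $u^{a,\rho}$ is uniform in $U$. For $a\ne b$, the elements $u^{a,\rho}$ and
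$u^{b,\rho}$ have only the variable $z_{ab}$ in common if $ab\in E$, and they are
independent if $ab\notin E$.

\step{2}{There are $x_1,\dots,x_h\in X$, pairwise at distance $1$, such that with
probability at least $\gamma$ the pair
$(u^{a,\mathrm{id}},x_a),(u^{b,\mathrm{id}},x_b)$ is light for every non-edge
$ab$ of $H$.}
Choose independent uniform elements $\xi_{e,j}\in V$, for $e\in E$ and $j\in[N]$.
For $i\in[N]^E$ put $u(i)=(\xi_{e,i_e})_{e\in E}\in U$. Let $F$ be the random
graph on $[N]^E\times X$ in which $(i,x)$ and $(j,y)$ are adjacent when $x\ne y$
and the pair $(u(i),x),(u(j),y)$ is heavy.

Lemma~\ref{l:ramsey} applies to every outcome of $F$. There are $1/\gamma$
sequences of $h$ points in $[N]^E\times X$. Hence one fixed sequence
$((i^a,x_a))_{a\in[h]}$, which is free or tied, satisfies the corresponding
conclusion of the lemma with probability at least $\gamma$.

If this sequence were free, then $u(i^1),\dots,u(i^h)$ would be independent and
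uniform, contradicting~(1). So it is tied. Then $(u(i^1),\dots,u(i^h))$ has the
same distribution as $(u^{1,\mathrm{id}},\dots,u^{h,\mathrm{id}})$. This
proves~(2).

\medskip
Fix these points $x_1,\dots,x_h$. Let $L_\rho$ be the event that the pair
$(u^{a,\rho},x_a),(u^{b,\rho},x_b)$ is light for every non-edge $ab$ of $H$. By
(2), $\Pr[L_{\mathrm{id}}]\ge\gamma$.

The classes of $\mathcal P$ are subsets of $V^E$. Apply Lemma~\ref{l:reg} to
their indicator functions $1_P$, with $\Omega=V$, $r=t$ and accuracy
$\varepsilon'$. We obtain a partition $\mathcal Q$ of $V$ into at most $K'$
classes. The proof of the next claim is the counting argument for linear
hypergraphs, compare~\cite{knrs}.

\step{3}{If a permutation $\pi$ of $V$ maps every class of $\mathcal Q$ to
itself, then $\Pr[L_\pi]\ge\gamma/2$.}
Let $P_1,\dots,P_h\in\mathcal P$ and $\rho\in\{\mathrm{id},\pi\}$. We first show
that
\[
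\Bigl|\Ex\prod_{a}1_{P_a}(u^{a,\rho})
-\Ex\prod_{a}1_{P_a}^{\mathcal Q}(u^{a,\rho})\Bigr|\le h\varepsilon' .
\]
Replace the factors one at a time. When factor $a$ is replaced, fix all variables
that do not occur in $u^{a,\rho}$. Then $u^{a,\rho}$ is still uniform in $V^E$.
Any other factor $b$ is now constant if $ab\notin E$, and is a function of the
single coordinate $u^{a,\rho}_{ab}$ if $ab\in E$. All these factors take values
in $[0,1]$. By the choice of $\mathcal Q$, the replacement changes the
expectation by at most $\varepsilon'$, and the inequality follows.

Since $\pi$ preserves the classes of $\mathcal Q$, we have
$1_{P_a}^{\mathcal Q}(u^{a,\pi})=1_{P_a}^{\mathcal Q}(u^{a,\mathrm{id}})$. Thus
the probability that $u^{a,\rho}\in P_a$ for all $a$ changes by at most
$2h\varepsilon'$ between $\rho=\mathrm{id}$ and $\rho=\pi$. The event $L_\rho$
says that the sequence of $\mathcal P$-classes of $u^{1,\rho},\dots,u^{h,\rho}$
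lies in a certain subset of $\mathcal P^h$, and this subset does not depend on
$\rho$. Hence
\[
\Pr[L_\pi]\ge\Pr[L_{\mathrm{id}}]-2h\varepsilon'K^h\ge\gamma/2 .
\]
This proves~(3).

\medskip
For each class $Q$ of $\mathcal Q$, take a maximal matching of $\Gamma[Q]$. Let
$\pi$ exchange the two ends of each edge of these matchings and fix the other
vertices. The fixed vertices in one class form a stable set. So $\pi$ has at most
$K'\delta|V|\le\eta|V|$ fixed points, and every other vertex $v$ is adjacent to
$\pi(v)$ in $\Gamma$.

Consider the $h$ distinct vertices $p_a=(u^{a,\pi},x_a)$ of $G$, and the
following bad events.
\begin{itemize}
\item For $e\in E$: the vertex $z_e$ is fixed by $\pi$. This has probability at
most $\eta$.
\item For a non-edge $ab$ of $H$: the pair $p_ap_b$ is light and is an edge of
$G$. Put $f=f_{x_ax_b}$ and $w=w_{x_ax_b}$. The elements $u^{a,\pi}$ and
$u^{b,\pi}$ are independent and uniform, and $w$ is the mean of $f$ on each box.
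So this has probability
$\Ex[f\cdot1_{w\le\eta}]=\Ex[w\cdot1_{w\le\eta}]\le\eta$.
\item For $a\in[h]$: the vertex $p_a$ is in $Z$. By $(\dagger)$, this has
probability at most $\eta$.
\end{itemize}
These probabilities sum to at most $h^2\eta=\gamma/8$. By~(3), there is an
outcome in which $L_\pi$ holds and no bad event occurs.

In this outcome, let $a<b$. If $e=ab\in E$, then $u^{a,\pi}_e=z_e$ and
$u^{b,\pi}_e=\pi(z_e)$ are adjacent in $\Gamma$, and $d(x_a,x_b)=1$. So $p_ap_b$
is obligatory and is an edge of $G$. If $ab\notin E$, then $p_ap_b$ is light, and
so it is not an edge of $G$. Hence $p_1,\dots,p_h$ induce $H$ in $G\setminus Z$,
a contradiction.
\end{proof}

\subsection{Algorithmic consequences}

\begin{proof}[Proof of the main theorem]
We may replace $H$ by any graph that contains it, so assume that $H$ has an edge.
Take $k=3$ and the constant $\delta$ of Theorem~\ref{t:reduction}, decreased if
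necessary so that $\delta<1/3$. By that theorem, $\Gamma\mapsto T(\Gamma)$ is a
polynomial reduction from the problem of Theorem~\ref{t:three}.
\end{proof}

One can test in polynomial time whether a graph is $H$-free. So, unless
$\mathrm P=\mathrm{NP}$, no polynomial algorithm finds an $H$-free realization of
every trigraph that has a perfect realization.

\begin{corollary}\label{c:classes}
Let $\mathcal C$ be a hereditary class that contains all comparability graphs, or
all their complements. If $\mathcal C$ is not the class of all graphs, then its
sandwich problem is NP-hard.
\end{corollary}

\begin{proof}
By complementing trigraphs, we may assume that $\mathcal C$ contains the
comparability graphs. Apply the main theorem to any $H\notin\mathcal C$. A
trigraph of the first kind has a realization in $\mathcal C$, and a trigraph of
the second kind has none.
\end{proof}

The corollary applies to perfectly orderable graphs, and so to their superclasses
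studied in~\cite{trotignon}: Artemis, even Artemis, perfectly contractile, strict
quasi-parity, quasi-parity, bipartisan and perfect graphs. It applies to
pyramid-free graphs, since every pyramid contains an odd hole. It also applies to
every $\chi$-bounded hereditary class that contains the perfect graphs. When the
class can be recognized in polynomial time, its sandwich problem is NP-complete.
This is the case for perfect and pyramid-free graphs~\cite{cclsv}, and for
Artemis, even Artemis and bipartisan graphs~\cite{trotignon}.

The last two corollaries do not use Theorem~\ref{t:three}.

\begin{corollary}\label{c:robust}
For every graph $H$ there is $\delta>0$ such that, for every fixed $\beta$ with
$0<\beta\le\delta$, it is NP-hard to distinguish the following two kinds of
trigraphs on $n$ vertices.
\begin{itemize}
\item One can delete at most $\beta n$ vertices so that some realization of the
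remaining trigraph is a comparability graph.
\item After any deletion of at most $\delta n$ vertices, every realization of the
remaining trigraph contains $H$.
\end{itemize}
\end{corollary}

\begin{proof}
Assume again that $H$ has $t\ge1$ edges, and take $\delta$ from
Theorem~\ref{t:reduction} with $k=4$. Reduce from Theorem~\ref{t:four}, with a
parameter at most $\beta/t$.

Suppose that $\Gamma[V_0]$ is 4-colourable and $|V_0|\ge(1-\beta/t)|V|$. Then
$V_0^E\times X$ contains at least a fraction $1-\beta$ of the vertices of
$T(\Gamma)$. It induces $T(\Gamma[V_0])$, to which part~(a) applies.

Suppose instead that $\alpha(\Gamma)\le\delta|V|$. A realization of an induced
subtrigraph extends to a realization of $T(\Gamma)$, so part~(b) applies.
\end{proof}

\begin{corollary}
For every graph $H$ and every integer $\ell$, there is a trigraph all of whose
realizations contain $H$, although each of its induced subtrigraphs on at most
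$\ell$ vertices has a realization that is a comparability graph.
\end{corollary}

\begin{proof}
Assume that $H$ has $t\geq1$ edges and take $k=2$. By Erd\H os~\cite{erdos},
there is a graph $\Gamma$ of girth greater than $\ell t$ with
$\alpha(\Gamma)\le\delta|V|$. Part~(b) applies to $T(\Gamma)$. Any $\ell$
vertices of $T(\Gamma)$ lie in $V_0^E\times X$ for a set $V_0$ of at most
$\ell t$ vertices. The graph $\Gamma[V_0]$ is a forest, so part~(a) applies to
$T(\Gamma[V_0])$.
\end{proof}

\section{Open questions}

Say that a class $\mathcal C$ \emph{can be relaxed} if, for some graph $H$, a
polynomial algorithm finds an $H$-free realization of every trigraph that has a
realization in $\mathcal C$. The basic Berge graphs can be relaxed, by
Algorithm~\ref{a:basic}. Comparability graphs cannot, unless
$\mathrm P=\mathrm{NP}$. We do not know where the boundary lies.

\begin{question}
Can the class of Berge graphs with no balanced skew partition be relaxed? Can the
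classes of permutation graphs, chordal graphs or weakly chordal graphs?
\end{question}

The constant $\delta$ of Theorem~\ref{t:reduction} decreases extremely fast as
$k$ grows. This is why we need hardness for a fixed number of colours and
arbitrarily small $\delta$.

\begin{question}
Does Theorem~\ref{t:reduction} hold, possibly for another construction, with
$\delta\ge k^{-C}$, where $C$ depends only on $H$?
\end{question}

\end{document}
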